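\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\deb}{\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}

\title[Bergman--Einstein Rigidity for Polyhedra]{Bergman--Einstein Rigidity for Strictly Pseudoconvex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A25, 32Q20; Secondary 32M10, 32T15}
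\keywords{Bergman metric, K\"ahler--Einstein metric, analytic polyhedron, Levi-flat boundary, product of balls}

\begin{document}

\begin{abstract}
We answer Yau's question on Bergman--Einstein metrics for nondegenerate strictly pseudoconvex polyhedra of any dimension. These are the domains
\[
\W=\{x:\ F_1(x)\in D_1,\dots,F_N(x)\in D_N\},
\]
where the $F_j$ are dominant holomorphic maps, the $D_j$ are strictly pseudoconvex, and the faces meet transversally in the real sense. The Bergman metric of $\W$ is K\"ahler--Einstein exactly when $\W$ is biholomorphic to a product of balls, and then each $F_j$ depends on only one factor. In particular, the polydisc is the only Bergman--Einstein nondegenerate analytic polyhedron. The proof rests on the first correction term of the Bergman kernel along the complex curves in the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

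A bounded pseudoconvex domain carries two canonical K\"ahler metrics, the Bergman metric and the complete K\"ahler--Einstein metric. They agree on homogeneous domains, and Yau \cite{Yau82} asked about the converse.

\smallskip
\noindent\textbf{Question.} Is a bounded domain with complete K\"ahler--Einstein Bergman metric necessarily homogeneous?
\smallskip

We call a domain \emph{Bergman--Einstein} if its Bergman metric is K\"ahler--Einstein. Cheng conjectured that the ball is the only such domain with smooth strictly pseudoconvex boundary. This was proved by Fu--Wong \cite{FW97} and Nemirovski--Shafikov \cite{NS06} in dimension two, by Huang--Xiao \cite{HX21} in general, and by Huang--Li \cite{HL23} in Stein manifolds. The same conclusion is known for smooth pseudoconvex domains of finite type in $\C^2$ \cite{SX23}, for pseudoconvex domains with real-analytic boundary \cite{HHL26}, and for smooth Reinhardt domains \cite{Yua26}.

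Less is known when the boundary is singular. Mossa \cite{Mos26}, extending \cite{LMZ25}, treated the Hartogs domains $\{\|\zeta\|^2<K_D(z,\bar z)^{-s}\}$, $s>0$, over bounded homogeneous domains $D$, where the Bergman kernel is explicit. Huang, James and Li \cite{HJL25} showed that a nonsmooth strongly pseudoconvex polyhedral boundary point excludes the Einstein condition. In all these results the ball is the only domain that survives. On the other hand, the homogeneous domains with piecewise smooth boundary are the products of balls, by a theorem of Pinchuk \cite{Pin82}. For domains with corners, Yau's question therefore predicts a rigidity theorem of higher rank.

We prove such a theorem for the classical polyhedra of Sergeev--Henkin and Henkin--Leiterer \cite{SH80,HL84}. Let $X,X_1,\dots,X_N$ be connected Stein manifolds of positive dimensions $n,n_1,\dots,n_N$, and let $F_j:X\to X_j$ be holomorphic. Let $D_j=\{\rho_j<0\}\Subset X_j$ be a domain with a $C^\infty$ defining function that is strictly plurisubharmonic near $\ov D_j$, and put $r_j=\rho_j\circ F_j$. A \emph{strictly pseudoconvex polyhedron} is a relatively compact connected component $\W$ of $\{r_1<0,\dots,r_N<0\}$. Its \emph{faces} are the sets $M_j=\ov\W\cap\{r_j=0\}$, and indices with empty face are discarded. We call $\W$ \emph{nondegenerate} if
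\begin{itemize}
\item[(T)] at each $p\in\de\W$, the $dr_j(p)$ with $r_j(p)=0$ are linearly independent over $\R$;
\item[(R)] each $F_j$ has rank $n_j$ at some point of $X$.
\end{itemize}
Condition (T) holds for generic levels of the $\rho_j$, by Sard's theorem. It allows complex tangencies in the corners, and up to $2n$ faces through a point. The class contains the smooth strictly pseudoconvex domains, their products and transversal intersections, the generic analytic polyhedra, and the simple convex polytopes. No symmetry or real-analyticity is assumed.

A nondegenerate polyhedron is \emph{elementary} in either of the following cases: it is a \emph{polygon}, that is, one-dimensional and simply connected; or it is biholomorphic to a ball of dimension at least two and has a single defining map, which is biholomorphic near its closure. We say that $\W$ \emph{splits} if there are elementary polyhedra $A_1,\dots,A_s$ and a biholomorphism $G$ between neighborhoods of $\prod\ov A_\nu$ and $\ov\W$ such that the maps $F_j\circ G$ are exactly the defining maps of the factors.

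\begin{thmx}\label{main}
For a nondegenerate strictly pseudoconvex polyhedron $\W$, the following are equivalent:
\begin{enumerate}
\item $\W$ is Bergman--Einstein;
\item $\W$ is homogeneous;
\item $\W$ is biholomorphic to a product of balls $\B^{m_1}\times\dots\times\B^{m_s}$;
\item $\W$ splits.
\end{enumerate}
\end{thmx}

So Yau's question has a positive answer for this class, in every dimension. We make no claim about arbitrary domains, and both (T) and (R) are used in the proof. The case $N=1$, $F_1=\mathrm{id}$ is Cheng's conjecture, which we use as an input. At the other extreme all faces are Levi-flat.

\begin{remark}
Scaling to a model domain, the method of \cite{HJL25}, does not suffice here. For $0<\eps<1$ consider
\[
\{(z,w)\in\C^2:\ |z|<1,\ |w^2+\eps z|<1\}.
\]
Both faces are foliated by discs, and the scaling limit at every boundary point is the bidisc. This domain does not split, because $dz$ and $d(w^2+\eps z)$ are nonzero and proportional along $w=0$. By Theorem~\ref{main} it is not Bergman--Einstein.
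\end{remark}

The proof is an induction on the dimension. Each face is fibered by complex leaves, as in Remmert--Stein \cite{RS60}, and scaling shows that a generic leaf is again a Bergman--Einstein polyhedron. The difficulty is to prove that the leaves do not vary. For one-dimensional leaves we compute the first correction to the product asymptotics of the kernel. It is given by the curvature of the bundle of Bergman spaces of the leaves, an object studied in \cite{MY04,Ber09}. On a Levi-flat face the correction is logarithmic, and plays the role that Fefferman's logarithmic term plays in \cite{FW97}. The Einstein condition then becomes a linear equation on a single disc, which forces the Kodaira--Spencer class of the family to vanish. A Hartogs-type argument makes the resulting local product structure global.

\begin{cor}
\begin{enumerate}
\item[(a)] An analytic polyhedron $\{|f_1|<1,\dots,|f_N|<1\}$ satisfying \textup{(T)} is Bergman--Einstein if and only if it is biholomorphic to the polydisc.
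\item[(b)] The interior of a simple convex polytope in $\C^n=\R^{2n}$ is Bergman--Einstein if and only if it is complex-linearly equivalent to a product of $n$ convex plane polygons.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases all $n_j=1$, so (R) is automatic and the factors in Theorem~\ref{main}(4) are polygons. This gives (a). In (b), write the facet inequalities as $\re F_j<c_j$ with $F_j$ complex linear, and let $D_j$ be a large smoothed half-disc in $\{\re t<c_j\}$. Simplicity is condition (T). If $\W$ splits, the $F_j$ fall into $n$ classes of proportional functionals, so $\W$ is a linear product. The converse follows from the Riemann mapping theorem.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Preliminaries}

From now on a \emph{polyhedron} always satisfies (T), and we say \emph{nondegenerate} when (R) also holds. Thus $\ov\W$ is a compact manifold with corners. We replace $X$ by the component of $\{\max r_j<\eps\}$ containing $\ov\W$, with $\eps$ small. Then the $r_j$ are plurisubharmonic on $X$, we have $\ov\W=\{\max r_j\le0\}$, and $F=(F_1,\dots,F_N)$ has compact, hence finite, fibers. We regard $X$ as a closed submanifold of some $\C^M$.

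We use two known cases of Yau's question.
\begin{itemize}
\item[(C1)] A Bergman--Einstein Stein manifold of dimension at least two with compact smooth strictly pseudoconvex boundary is biholomorphic to the ball \cite[Corollary~2.2]{HL23}.
\item[(C2)] For $n\ge2$ and $p>1$, the domain $\{\|z\|^2+|w|^{2p}<1\}\subset\C^{n-1}\times\C$ is not Bergman--Einstein \cite[Proposition~1.10]{EXX24}, \cite[Theorem~A]{Mos26}.
\end{itemize}

Let $A^2(\W)$ be the space of $L^2$ holomorphic $n$-forms, and let $P$, $K_\W$, $g$ be the Bergman projection, kernel and metric. The function $J_\W=\det g/K_\W$ is a biholomorphic invariant, is multiplicative under products, and satisfies $\operatorname{Ric}(g)+g=-\de\deb\log J_\W$. For a point we set $J=1$. For $\B^m$ it equals
$\beta_m=\pi^m(m+1)^m/m!$. Since $\beta_m/\beta_{m-1}=\pi(1+1/m)^m$ is strictly increasing,
\begin{equation}\label{beta}
\beta_a\beta_b<\beta_{a+b}\qquad(a,b\ge1).
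\end{equation}
By Montel's theorem and polarization, Bergman kernels that converge locally uniformly on the diagonal converge with all derivatives.

Let $\varphi$ be smooth and plurisubharmonic on a Stein manifold, and let $\sigma$ be an $L^2$ form of type $(n,0)$. Then
\begin{equation}\label{L2}
\|\sigma-P\sigma\|^2\le C\int|\deb\sigma|^2_{i\de\deb\varphi}.
\end{equation}
Here $C=e^{\sup\varphi-\inf\varphi}$ if $\varphi$ is bounded \cite{Dem82}, and $C$ is an absolute constant if $-e^{-\varphi}$ is plurisubharmonic \cite{DF83,BC00}.

For a nonempty set $I$ of indices put $F_I=(F_i)_{i\in I}$ and $M_I=\bigcap_{i\in I}M_i$, and let $q$ be the generic rank of $F_I$. A \emph{leaf} of $F_I$ is a connected component $L$ of
\[
\{F_I=z_0,\ r_k<0\text{ for all }k\notin I\},\qquad z_0\in\textstyle\prod_{i\in I}\de D_i.
\]
Its \emph{side indices} are the $k\notin I$ with $M_k\cap\ov L\ne\emptyset$. The leaf is \emph{regular} if $F_I$ has rank $q$ along $\ov L$ and the restrictions of the side functions $r_k$ to the fiber satisfy (T). It is then a point, or a polyhedron in a Stein neighborhood $Y$ of $\ov L$ in the fiber.

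Almost all leaves are regular. Indeed, for $I'\supset I$ and $p\in M_{I'}$, the real rank of $dF_I$ on $T_pM_{I'}$ is at most $2\rk_pF_I-|I|\le 2q-|I|$. If it equals $2q-|I|$, then $\rk_pF_I=q$ and $T_pM_{I'}+\ker dF_I=T_pM_I$, which is the regularity condition at $p$. By the Sard--Federer theorem \cite[3.4.3]{Fed69}, the points of smaller rank are mapped to a compact set of $(2q-|I|)$-dimensional Hausdorff measure zero. We call the remaining values \emph{regular}. The fiber of a regular value in $\ov\W$ is a finite disjoint union of closures of regular leaves.

Near the closure of a regular leaf, $F_I$ is a submersion onto a $q$-dimensional manifold $U\ni z_0$. A holomorphic retraction onto $Y$ \cite{Siu76} gives a \emph{product chart} $U\times Y$ around $\ov L$, in which $F_I(z,\zeta)=z$ and
\[
\W\cap(U\times Y)=\{(z,\zeta):\ r_i(z)<0\ (i\in I),\ \zeta\in L_z\}.
\]
Here $L_z\Subset Y$ is cut out by the side functions, for every $z\in U$. By transversality $\ov L_z=\Psi_z(\ov L)$ for a smooth family of diffeomorphisms $\Psi_z$ with $\Psi_{z_0}=\mathrm{id}$.

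Forms holomorphic near $\ov L$ are dense in $A^2(L)$. To see this, note that $L$ is Lipschitz. A partition of unity and local translations approximate $f\in A^2(L)$ by forms that are smooth near $\ov L$ and have small $\deb$ in $L^2$. We then apply \eqref{L2} on a thin Stein neighborhood $\{r_k<\eps\}$. By the extremal property of the kernel, it follows that $K_{L_z}$ and $J_{L_z}$ depend continuously on $z$.

\subsection{Scaling limits and the Einstein identity}

Each point of $\de D_i$ has a \emph{support function} $\tau_i$, holomorphic near $\ov D_i$. It has positive real part on $D_i$, and $|\tau_i|$ dominates the squared distance from the point on $\ov D_i$. In coordinates centered at the point,
\[
\rho_i=-\re\tau_i+(\text{Levi form of }\rho_i)+O(|\tau_i||z|+|z|^3).
\]
One obtains $1/\tau_i$ by solving the Cousin problem for the reciprocal of the Levi polynomial and adding a large constant. This can be done continuously in the point.

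\begin{lem}\label{scal}
Let $L$ be a regular leaf of $F_I$ with product chart $U\times Y$. If $N=1$, we also allow $L=Y$ to be any boundary point and $U$ a neighborhood of it in $X$. Suppose that the functions $w_i=\tau_i\circ F_i$, $i\in I$, are part of centered coordinates $(w,u)$ on $U$. Suppose also that, for some dilations $\Lambda_t(w,u)=(tw,t^{\lambda_1}u_1,t^{\lambda_2}u_2,\dots)$ with positive exponents, as $t\to0$,
\begin{enumerate}
\item[(i)] $t^{-1}r_i\circ\Lambda_t\to h_i(u)-\re w_i$ locally uniformly;
\item[(ii)] for each $R$, the sets $\Lambda_t^{-1}\{r_i<0,\ |w_i|<Rt\ (i\in I)\}$ stay bounded.
\end{enumerate}
Then, in the coordinates $(\Lambda_t^{-1}z,\zeta)$, the kernel $K_\W$ converges to the kernel of $\mathcal S\times L$, where $\mathcal S=\{\re w_i>h_i(u),\ i\in I\}$.
\end{lem}

\begin{proof}
We work in the rescaled coordinates. Every compact subset of $\mathcal S\times L$ eventually lies in $\W$. Hence the kernels form a normal family, and $\limsup K_\W\le K_{\mathcal S\times L}$ on the diagonal.

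Let $f\in A^2(\mathcal S\times L)$ be holomorphic near the closure. Such forms are dense, by translation in $w$ and the density statement above. Put $\sigma=f\prod_i\chi(|w_i|/R)$, where $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. By (i) and (ii), for small $t$ the form $\sigma$ extends by zero to $\W$, and its norm on $\W$ tends to its norm on $\mathcal S\times L$. The weight $\sum_i|(w_i-R)/(w_i+R)|^2$ is plurisubharmonic and bounded on all of $\W$. So \eqref{L2} gives
\[
\limsup_{t\to0}\|\sigma-P\sigma\|^2\le C\int_{(\mathcal S\times L)\cap\{\max|w_i|\ge R/2\}}|f|^2,
\]
with $C$ independent of $R$. The difference $\sigma-P\sigma$ is holomorphic where $\max|w_i|<R/2$. Testing $K_\W$ with $P\sigma$ and letting $R\to\infty$, we get $\liminf K_\W\ge|f|^2/\|f\|^2$.
\end{proof}

If $L$ is regular and the $\de r_i$, $i\in I$, are independent over $\C$, the lemma applies with all exponents equal to $\frac12$. In that case $h_i\ge0$ is the Levi form of $r_i$ on $\{w=0\}$, and $\sum h_i>0$. If $\W$ is Bergman--Einstein, then so are $\mathcal S$ and $L$, with the same constant. For $|I|=1$ we have $\mathcal S\cong\B^q$, and the proof allows the center to move with $t$. Thus $J_\W$ extends continuously to the regular leaves of each $F_j$, with values $\beta_qJ_L$.

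\begin{lem}\label{ein}
Let $\W$ be a Bergman--Einstein polyhedron. Then $J_\W$ is a constant of the form $\prod\beta_{m_\nu}$ with $\sum m_\nu=n$. If $n=1$, then $\W$ is biholomorphic to the disc.
\end{lem}

\begin{proof}
The scaling limits have a ball as a factor. So the Einstein constant is $-1$, and $\log J_\W$ is pluriharmonic.

If $n=1$, then $\W$ is a finite bordered Riemann surface and $g$ is complete. The universal cover is therefore the disc with its Bergman metric. By Calabi's rigidity theorem \cite{Cal53}, the covering map followed by the Bergman map of $\W$ into projective Hilbert space is congruent to the Bergman map of the disc. The latter is injective, so the covering is trivial.

Let $n\ge2$. By induction, the boundary values $\beta_qJ_L$ lie in a finite set and have the required form. Hence each face has an open piece on which the pluriharmonic function $\log J_\W$ has constant boundary values, and up to which it is therefore smooth. Near that piece $\log J_\W=\mathrm{const}+\lambda r_j$ with $\lambda$ smooth. If some $F_j$ has rank at least two, the Levi form of the piece is nonzero. Then $\lambda=0$ on it, and the holomorphic form $\de\log J_\W$ vanishes identically. Otherwise $\de\log J_\W\wedge dF_j$ vanishes on the piece, and hence on $\W$, for every $j$. Since $F$ has generic rank $n\ge2$, again $\de\log J_\W=0$.
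\end{proof}

\subsection{Independence of the faces}

The comparison of scaling limits in this subsection is in the spirit of \cite{KY96,HJL25}.

\begin{lem}\label{siegel}
Let $h_1,h_2\ge0$ be Hermitian forms on $\C^d$ with $h_1+h_2>0$, and let $\mathcal S=\{\re w_i>h_i(u),\ i=1,2\}$. If $J_{\mathcal S}$ is constant, then $\rk h_1+\rk h_2=d$, so $\mathcal S$ is biholomorphic to a product of two balls.
\end{lem}

\begin{proof}
Put $y_i=\re w_i-h_i(u)$ and $p(\xi)=\det(\xi_1h_1+\xi_2h_2)$. By \cite{Gin64},
\[
K_{\mathcal S}=C\int_{\xi_1,\xi_2>0}\xi_1\xi_2\,p(\xi)\,e^{-\xi_1y_1-\xi_2y_2}\,d\xi .
\]
Let $\mu_i=-\de_{y_i}\log K_{\mathcal S}$. At $u=0$ the metric is block diagonal, and
$\det g=\frac1{16}\,p(\mu)\det(\de_{y}^2\log K_{\mathcal S})$.

Let $a=\rk h_1$ and $b=d-a$. Simultaneous diagonalization gives
$p=C\xi_1^a\xi_2^b(1+\gamma\,\xi_2/\xi_1+\cdots)$, where $\gamma=0$ exactly when $\rk h_2=b$. Put $t=y_1/y_2$ and $\eps=\gamma t(b+2)/(a+1)$. Up to relative errors $O(t^2)$,
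\[
K_{\mathcal S}=\frac{C(1+\eps)}{y_1^{a+2}y_2^{b+2}},\qquad
\mu_1=\frac{a+2-\eps}{y_1},\qquad \mu_2=\frac{b+2+\eps}{y_2},
\]
and $\det(\de_y^2\log K_{\mathcal S})=(a+2)(b+2+2\eps)(y_1y_2)^{-2}$. So the first-order term of $\log J_{\mathcal S}$ is
\[
\Big(-\frac a{a+2}+\frac b{b+2}+\frac{a+1}{a+2}+\frac2{b+2}-1\Big)\eps=\frac{\eps}{a+2}.
\]
Hence $\gamma=0$.
\end{proof}

\begin{prop}\label{indep}
Let $\W$ be a nondegenerate Bergman--Einstein polyhedron. If $\de r_j\wedge\de r_k\neq0$ at some point of $M_j\cap M_k$, then $(F_j,F_k)$ has generic rank $n_j+n_k$.
\end{prop}

\begin{proof}
Let $q$ be the generic rank. Near the given point $M_j\cap M_k$ is a generic submanifold, so it lies in no proper analytic set. Choose an open subset $O$ of it which meets no other face, on which $\de r_j\wedge\de r_k\ne0$, and on which $F_j$, $F_k$ and $(F_j,F_k)$ have their generic ranks. The points on regular leaves $L$ of $(F_j,F_k)$ are dense in $O$. At each of them, Lemmas~\ref{scal}--\ref{siegel} give
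\[
\rk h_j+\rk h_k=q-2,\qquad J_\W=\beta_a\beta_{q-a}J_L\quad\text{with }0<a<q .
\]

Suppose that $q=n_j$. Then the $L_z$ with $r_j(z)=0>r_k(z)$ are regular leaves of $F_j$, so $J_\W=\beta_qJ_{L_z}$. Letting $z\to z_0$ contradicts \eqref{beta}. Thus $q>n_j$, and likewise $q>n_k$.

Suppose that $\de r_k$ annihilates $\ker dF_j$ on an open subset of $O$. Then the local fibers of $F_j$ through its points lie in $O$. Since $\de D_k$ contains no analytic disc, $F_k$ is constant on them, and $q=n_j$, which we have excluded. So we can choose the point such that $\de r_k\neq0$ on $\ker dF_j$ and $\de r_j\ne0$ on $\ker dF_k$. Then $dF_j$ maps $\ker\de r_j\cap\ker\de r_k$ onto the complex tangent space of $\de D_j$, so $\rk h_j=n_j-1$. Likewise $\rk h_k=n_k-1$.
\end{proof}

The proposition applies to every side index $k$ of a regular leaf of $F_j$. In a product chart, $F_k|_{L_z}$ therefore satisfies (R) for all $z$ outside a proper analytic set. We call a regular value of $F_j$, and its leaves, \emph{good} if all these leaves are nondegenerate. The good values form an open subset of $\de D_j$ of full measure.

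We next show that a product structure in the interior extends across the boundary. We use Hartogs' lemma in the following form. Let $A$ be elementary and let $Z$ be a compact connected set of parameters. If a function is holomorphic near $Z\times\de A$, and extends to $A$ for a nonempty open set of parameters in a connected neighborhood of $Z$, then it extends to a neighborhood of $Z\times\ov A$.

\begin{lem}\label{ext}
Let $A=\prod A_\nu$ be a product of elementary polyhedra, defined by conditions $\Phi_j\in D_j$ for $j$ in a subset of $\{1,\dots,N\}$. If $G:A\to\W$ is a biholomorphism with $F_j\circ G=\Phi_j$ for these $j$, then $\W$ splits.
\end{lem}

\begin{proof}
The faces with these indices cover $\de\W$, so by (T) all indices occur. The cluster set of $G$ at $x\in\de A$ is connected and lies in the finite set $F^{-1}(\Phi(x))$. So $G$ is continuous on $\ov A$.

Let $x\in\prod\de A_\nu$ and $p=G(x)$. Let $I$ contain, for each factor, the index of one face through $x$. Then $\Phi_I$ is locally biholomorphic at $x$, and $H=\Phi_I^{-1}\circ F_I$ is holomorphic near $p$. Since $\W$ is locally connected at $p$, we have $H=G^{-1}$ on $\W$ near $p$. Hence $F=\Phi\circ H$ near $p$. It follows that $H$ is finite at $p$ and that $H^{-1}(A)=\W$ locally. So $H$ has local degree one, and $G$ extends holomorphically across $x$. Hartogs' lemma, applied to one factor at a time, extends $G$ to a neighborhood of $\ov A$.

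The critical set of $G$ is a hypersurface contained in that of $\Phi$. So it is a union of slices on which one polygon coordinate has a fixed interior value. Such slices meet $A$, so there are none. Finally, $G$ is injective on $\ov A$, because any two local inverses at a boundary point agree with $G^{-1}$ on $\W$.
\end{proof}

\begin{prop}\label{base}
A nondegenerate Bergman--Einstein polyhedron with $n_j=n$ for some $j$ splits.
\end{prop}

\begin{proof}
For $n=1$ this is Lemma~\ref{ein}. Let $n\ge2$. By Proposition~\ref{indep}, $\de r_j\wedge\de r_k=0$ on $M_j\cap M_k$ for all $k\neq j$. By (T), no third face meets this set, so it is a compact complex hypersurface. As $X$ is Stein, it is empty. Since $\de\W$ is connected, $N=1$, and $F:\W\to D_1$ is proper.

Suppose that an irreducible component $Z$ of the critical divisor of $F$ meets $\W$. On a connected dense open subset $Z^\circ\subset Z$, the map $F$ is locally a cyclic cover of order $p\ge2$ branched along a smooth hypersurface. Since $Z$ is not compact, $r_1$ takes both signs on $Z^\circ$. Hopf's lemma gives a point of $Z^\circ$ where $r_1=0$ and $d(r_1|_Z)\neq0$. At its image choose coordinates $(w,u_1,u')$ such that $w=\tau_1$, the branch locus is $\{u_1=0\}$, and the Levi form on $\{w=0\}$ is $|u_1|^2+\|u'\|^2$. Then $(w,u_1^{1/p},u')$ are coordinates on $X$, and Lemma~\ref{scal} applies with
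\[
\mathcal S=\{\re w>|u_1|^{2p}+\|u'\|^2\}.
\]
This is the unbounded form of the domain in (C2), a contradiction.

So $\W$ is a finite unramified cover of $D_1$. It is therefore a smooth strictly pseudoconvex domain in a finite cover of a Stein neighborhood of $\ov D_1$, and is a ball by (C1). The degree divides the Euler characteristic of the ball, so it equals one. Now apply Lemma~\ref{ext} to $G=F^{-1}$.
\end{proof}

\subsection{The kernel along a one-dimensional leaf}\label{sec:kernel}

In this subsection and the next we assume the following.
\begin{itemize}
\item[($*$)] $\W$ is a Bergman--Einstein polyhedron of dimension $m+1$, and $L$ is a one-dimensional regular leaf of $F_j$ over $z_0$, where $n_j=m$. Each side index $k$ has $n_k=1$. If $m\ge2$, then $D_j$ is biholomorphic to $\B^m$.
\end{itemize}
By Lemma~\ref{ein}, $L$ is a polygon and $J_\W=\beta_m\beta_1$. We fix a product chart $U\times Y$ with $Y\subset\C$. Near $z_0$ we identify $\ov D_j$ with a piece of $\ov\B$, $\B=\B^m$, by a diffeomorphism that is holomorphic inside. It is given by the Riemann mapping theorem if $m=1$, and by Fefferman's theorem \cite{Fef74,BBC83} if $m\ge2$.

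A $(1,0)$-vector $v$ at $z_0$ is \emph{admissible} if $m=1$, or if $m\ge2$ and $v$ is tangent to $\de D_j$. Put $\delta(z)=1-\|z\|^2$ and
\[
(\mu,e)=\Big(2,\ \delta^2\log\frac1\delta\Big)\quad\text{if }m=1,\qquad
(\mu,e)=\Big(1,\ \frac\delta m\Big)\quad\text{if }m\ge2 .
\]
Let $\kappa_z(\zeta,\bar\eta)$ be the Bergman kernel of $L_z$. Let $\phi_z:L_z\to\B^1$ be the Riemann map, normalized at a fixed interior point.

\begin{lem}\label{reg}
The kernel $\kappa_z(\zeta,\bar\eta)$ is smooth in all variables, and $(\deb_z\kappa_z)(\Psi_z(\cdot),\bar\eta)$ is a continuous function of $(z,\eta)$ with values in $L^2(L)$. The map $\phi_z(\zeta)$ is smooth in $(z,\zeta)$ up to the open sides of $L_z$.
\end{lem}

\begin{proof}
By (T), the angles of $L_z$ lie in $(0,\pi)$, so $L_z$ is locally diffeomorphic to a convex domain. The Laplacian is therefore an isomorphism $W^{2,2}\cap W^{1,2}_0\to L^2$ on $L_z$ \cite{Kad64}, \cite[Chapter~3]{Gri85}. Pulling back by $\Psi_z$ gives a smooth family of isomorphisms on $L$. Let $H_z(\cdot,\eta)$ be harmonic on $L_z$ with boundary values $\log|\zeta-\eta|$. Its pullback is then smooth in $(z,\eta)$ with values in $W^{2,2}(L)$. Since $\kappa_z$ is a constant multiple of $\de_\zeta\de_{\bar\eta}H_z$, the pullback of $\kappa_z$ is smooth with values in $W^{1,2}(L)$. The chain rule gives the $L^2$ statement. The rest follows from elliptic regularity away from the vertices, as $\phi_z'$ is a multiple of the kernel at the normalizing point.
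\end{proof}

Put $\psi(z,\eta)=\log\kappa_z(\eta,\bar\eta)$. We define two functions of $\eta\in L$, with all derivatives taken at $z=z_0$:
\begin{equation}\label{theta}
\theta_v=\frac{\de_v\de_{\bar v}\kappa_z(\eta,\bar\eta)-\|\de_{\bar v}\kappa_z(\cdot,\bar\eta)\|^2_{L^2(L)}}{\kappa_{z_0}(\eta,\bar\eta)},
\qquad
c_v=\psi_{v\bar v}-\frac{|\psi_{\eta\bar v}|^2}{\psi_{\eta\bar\eta}}.
\end{equation}
Omitting the subscript $v$ will always mean summing over an orthonormal basis of admissible vectors.

Let $K_z=K_\B(\cdot,\bar z)$, and let $\mathcal Bh(z)=K_z(z)^{-1}\int_\B h|K_z|^2$ be the Berezin transform of the ball.

\begin{lem}\label{ber}
As $z\to z_0$ we have $\mathcal B(\delta^\mu)=O(e)$. Moreover, uniformly for $h$ bounded in $C^3(\ov\B)$,
\[
\mathcal Bh(z)=h(z)+e(z)\Big(\sum_vh_{v\bar v}(z_0)+o(1)\Big),
\]
where $v$ runs over an orthonormal basis of admissible vectors.
\end{lem}

\begin{proof}
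Rotate so that $z=(t,0)$. Then $\mathcal Bh(z)$ is the average of $h(z')$ over $u=(u_1,u')\in\B$, where
\begin{equation}\label{mob}
z'-z=-\frac{(\delta u_1,\ \sqrt\delta\,u')}{1-tu_1},\qquad
\delta(z')=\delta\,\frac{1-\|u\|^2}{|1-tu_1|^2},\qquad \delta=\delta(z).
\end{equation}
Expanding in powers of $tu_1$ gives the first claim. The pluriharmonic part of the Taylor polynomial of $h$ at $z$ is reproduced, and the off-diagonal second moments vanish by symmetry.

If $m=1$, the second moment is $\delta^2\sum_i t^{2i}/(i+2)\sim e$, and the third is $O(\delta^2)$. If $m\ge2$, each tangential second moment is
\[
\delta\sum_{i\ge0}\frac{m!\,i!\,t^{2i}}{(m+i+1)!}\sim\frac\delta m .
\]
The normal second moment and the third moment are $o(\delta)$ by dominated convergence, since $\|z'-z\|^2\le 4\delta/|1-u_1|$.
\end{proof}

\begin{prop}\label{exp}
As $(z,\eta)\to(z_0,\eta_0)$ with $z\in\B$ and $\eta_0\in L$,
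\[
K_\W(z,\eta)=K_\B(z,\bar z)\,\kappa_z(\eta,\bar\eta)\,\big(1+e(z)\,\theta(\eta_0)+o(e(z))\big).
\]
\end{prop}

\begin{proof}
We construct an approximate reproducing form. Fix $\eps>0$. The kernel functions span a dense subspace of $A^2(L)$. By Lemma~\ref{reg} we can therefore choose finitely many points $\eta_i\in L$ and linear forms $\ell_i$ such that
\[
s_{z'}=\kappa_{z'}(\cdot,\bar\eta)+\sum_i\ov{\ell_i(z'-z)}\,\kappa_{z'}(\cdot,\bar\eta_i)
\]
satisfies $\|\deb_{z'}s_{z'}\|_{L^2(L_{z'})}\le\eps$ for all $(z',z,\eta)$ near $(z_0,z_0,\eta_0)$. Let $\chi(z')$ be a cutoff with small support, equal to one near $z_0$. Put
\[
\sigma(z',\zeta)=\chi(z')K_z(z')s_{z'}(\zeta),
\]
and extend $\sigma$ by zero to $\W$. Below, $C_\eps$ may depend on $\eps$, while $C$ does not. Neither depends on $(z,\eta)$.

For $f\in A^2(\W)$, the function
\[
\hat f(z')=\langle f(z',\cdot),s_{z'}\rangle=f(z',\eta)+\sum_i\ell_i(z'-z)f(z',\eta_i)
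\]
is holomorphic, and $\hat f(z)=f(z,\eta)$. Solve $\deb u=\hat f\,\deb\chi$ on $\B$ by H\"ormander's theorem, with the weight $\|z'\|^2+2m\log\|z'-z\|-\log|K_z|^2$. This weight is plurisubharmonic, and uniformly bounded on the support of $d\chi$. We get $u(z)=0$ and $\|uK_z\|\le C_\eps\|f\|_{\Sigma}$, where $\Sigma$ is the part of $\W\cap(U\times Y)$ over that support. The reproducing formula for $\chi\hat f-u$ now gives
\begin{equation}\label{almost}
|f(z,\eta)-\langle f,\sigma\rangle|\le C_\eps\|f\|_\Sigma .
\end{equation}
Let $\mathbf k$ be the reproducing element of $A^2(\W)$ at $(z,\eta)$, and let $d=\|\sigma-P\sigma\|$. By \eqref{almost},
\[
\|\mathbf k-P\sigma\|\le C_\eps,\qquad
|\langle P\sigma,\mathbf k-P\sigma\rangle|\le C_\eps\|P\sigma\|_\Sigma\le C_\eps(1+d).
\]
Since $\|P\sigma\|^2=\|\sigma\|^2-d^2$, it follows that
\begin{equation}\label{pyth}
\big|K_\W(z,\eta)-\|\sigma\|^2\big|\le2d^2+C_\eps .
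\end{equation}

To bound $d$, apply \eqref{L2} with $\varphi=-\log(-r_j)$. Its Hessian dominates a multiple of $\delta(z')^{-\mu}\|dz'\|^2$, and $\deb\sigma$ involves only the $d\bar z'$. Away from $z_0$ the functions $K_z$ are bounded. So by Lemma~\ref{ber},
\begin{equation}\label{dist}
d^2\le C\eps^2K_z(z)\,\mathcal B(\delta^\mu)(z)+C_\eps\le C\eps^2K_z(z)e(z)+C_\eps .
\end{equation}

Finally, $\|\sigma\|^2=K_z(z)\,\mathcal Bh(z)$, where $h(z')=\chi^2\|s_{z'}\|^2$ and $h(z)=\kappa_z(\eta,\bar\eta)$. By the reproducing property, $\|s_{z'}\|^2$ is a finite combination of values of $\kappa_{z'}$, so $h$ is bounded in $C^3$. Put $t_v=\sum\ov{\ell_i(v)}\kappa_{z_0}(\cdot,\bar\eta_i)$. At $(z_0,z_0,\eta_0)$,
\[
h_{v\bar v}=\de_v\de_{\bar v}\kappa+2\re\langle\de_{\bar v}\kappa(\cdot,\bar\eta_0),t_v\rangle+\|t_v\|^2
=\kappa\,\theta_v+\|\de_{\bar v}s\|^2 ,
\]
and the last term is at most $\eps^2$. Note that $1/K_z(z)=O(\delta^{m+1})=o(e)$. Lemma~\ref{ber}, \eqref{pyth} and \eqref{dist} thus give the expansion with an additional relative error $C\eps^2e(z)$. As $\eps$ is arbitrary, the proposition follows.
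\end{proof}

\subsection{The one-variable equation}

Let $\Delta=\psi_{\eta\bar\eta}^{-1}\de_\eta\de_{\bar\eta}$ be the Laplacian of the Bergman metric of $L$. In a coordinate $\omega$ mapping $L$ onto the unit disc, $\Delta=\frac12(1-|\omega|^2)^2\de_\omega\de_{\bar\omega}$.

\begin{prop}\label{ode}
On $L$ we have $\Delta\theta=0$ if $m=1$, and $(m+1)\Delta\theta=m(2\theta-c)$ if $m\ge2$.
\end{prop}

\begin{proof}
Put $f=\log K_\W-\log K_\B-\psi$ and $g_0=\de\deb(\log K_\B+\psi)$. Since $L_z$ is simply connected,
\begin{equation}\label{liou}
\psi_{\eta\bar\eta}=\beta_1e^\psi .
\end{equation}
Let $\mathbf c$ be the matrix $\psi_{\alpha\bar\beta}-\psi_{\alpha\bar\eta}\psi_{\eta\bar\beta}/\psi_{\eta\bar\eta}$ in the $z$ variables. Taking a Schur complement, we find
\[
\det g_0=\beta_m\beta_1K_\B\, e^{\psi+E},\qquad E=\log\det(1+g_\B^{-1}\mathbf c).
\]
The identity $J_\W=\beta_m\beta_1$ thus reads
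\begin{equation}\label{ma}
\log\det(g_0+\de\deb f)-\log\det g_0-f=-E .
\end{equation}
The eigenvalues of $g_\B^{-1}$ are $\delta/(m+1)$ in the complex tangential directions and $\delta^2/(m+1)$ in the normal direction. Hence, as $z\to z_0$, the quotient $E/e$ tends to $0$ if $m=1$ and to $mc/(m+1)$ if $m\ge2$.

Take $z_0=(1,0)$, pull back by the automorphisms \eqref{mob} centered at $tz_0$, and let $t\to1$. Both $g_0$ and $g_0+\de\deb f$ converge smoothly on compact sets to the Bergman metric of $\B\times L$. So the left side of \eqref{ma} equals $\mathcal L_tf$, where $\mathcal L_t$ is a linear operator whose coefficients converge smoothly to those of $\Delta_\B+\Delta-1$. By Proposition~\ref{exp}, $f/e(tz_0)$ converges locally uniformly to $y^\mu\theta$, where $y=(1-\|u\|^2)/|1-u_1|^2$. We divide \eqref{ma} by $e(tz_0)$ and pass to the limit in distributions. Since $\Delta_\B y^\mu=\frac{\mu(\mu-m)}{m+1}y^\mu$, we obtain
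\[
\Big(\Delta+\frac{\mu(\mu-m)}{m+1}-1\Big)\theta=-\lim\frac Ee .
\]
This is the assertion.
\end{proof}

We now express $\theta$ and $c$ through the variation of the Riemann map. Write
\[
\de_{\bar v}\phi_z\big|_{z=z_0}=b\circ\phi_{z_0},\qquad b(\omega)=\sum_{i\ge-1}b_i\,\omega^{i+1}.
\]
By Lemma~\ref{reg}, $b'$ is square integrable on the disc. A change in the normalization of $\phi_z$ pushes the vector field $b\,\de_\omega$ forward by an automorphism and adds a quadratic polynomial to $b$. The class of $b$ modulo quadratic polynomials is the Kodaira--Spencer class of the family. Using at each $\eta\in L$ the normalization $\phi_z(\eta)=0$, we define
\[
S_v(\eta)=2\sum_{i\ge2}|b_i|^2,\qquad T_v(\eta)=\sum_{i\ge2}(i+1)|b_i|^2,\qquad Q_v(\eta)=9|b_2|^2 .
\]
Since $b'''$ transforms as a quadratic differential, in any fixed coordinate $\omega$ we have
\begin{equation}\label{Q}
Q_v=\tfrac14|b'''(\omega)|^2(1-|\omega|^2)^4 .
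\end{equation}
The first identity below is the familiar equation for the geodesic curvature; see \cite{Sch12}.

\begin{lem}\label{ident}
We have $(1-\Delta)c_v=Q_v$, $(1-\Delta)\theta_v=S_v$ and $(3-\Delta)S_v=Q_v$.
\end{lem}

\begin{proof}
Fix a point $\eta$, normalize $\phi_z$ there, and regard $h=\psi_{\bar v}$ as a function of $\omega=\phi_{z_0}$. From $e^\psi=\pi^{-1}|\phi_z'|^2(1-|\phi_z|^2)^{-2}$ we find $h_\omega(0)=2b_1$ and $h_{\omega\omega}(0)=6b_2$. Differentiating \eqref{liou} gives $\Delta h=h$ and $\Delta\psi_{v\bar v}=\psi_{v\bar v}+|h|^2$. Put $|\de h|^2=\frac12(1-|\omega|^2)^2|h_\omega|^2$, so that $c_v=\psi_{v\bar v}-|\de h|^2$. At $\omega=0$ we have $h_{\omega\bar\omega}=2h$ and $h_{\omega\omega\bar\omega}=2h_\omega$, and hence
\[
\Delta|\de h|^2=|\de h|^2+|h|^2+\tfrac14|h_{\omega\omega}|^2 .
\]
This proves the first identity.

Next, $\kappa_z(\cdot,\bar\eta)=\pi^{-1}\phi_z'\,\ov{\phi_z'(\eta)}$. Its logarithmic derivative in the direction $\bar v$ is $b'(\omega)-b'(0)+h(0)$. The mean square of this function over the disc is $|h(0)|^2+\sum_{i\ge1}(i+1)|b_i|^2$. Since $|\de h|^2=2|b_1|^2$ at $0$, the definitions \eqref{theta} give
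\begin{equation}\label{cT}
\theta_v=c_v-T_v .
\end{equation}

To move the center from $0$ to $a$, we pull back $b\,\de_\omega$ by $(\omega+a)/(1+\bar a\omega)$. Up to $O(|a|^3)$ this is the time-one map of $(a-\bar a\omega^2)\de_\omega$. Hence, for $i\ge2$ and at $a=0$,
\[
\de_ab_i=(i+2)b_{i+1},\qquad \de_{\bar a}b_i=-(i-2)b_{i-1},\qquad \de_a\de_{\bar a}b_i=-(i^2-2)b_i .
\]
Therefore
\[
2\Delta|b_i|^2=(i+2)^2|b_{i+1}|^2+(i-2)^2|b_{i-1}|^2-2(i^2-2)|b_i|^2 .
\]
Summing over $i\ge2$ with the weights $2$ and $i+1$, we obtain
\[
\Delta S_v=3S_v-Q_v,\qquad \Delta T_v=T_v+S_v-Q_v .
\]
Termwise summation is justified when $b$ is a polynomial. In general we approximate $b'$ in $L^2$ by polynomials; then $S_v,T_v,Q_v$ converge locally uniformly, and the identities pass to the limit. Together with \eqref{cT} and the first identity, they prove the lemma.
\end{proof}

\begin{thm}\label{coll}
Assume \textup{($*$)}, and let $v$ be admissible. Then the meromorphic function $\de_vF_k/\de_\zeta F_k$ on $L$ is holomorphic, and is the same for all side indices $k$.
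\end{thm}

\begin{proof}
Apply $1-\Delta$ to the equation of Proposition~\ref{ode}, and use Lemma~\ref{ident}.

If $m\ge2$, we get $(m+1)\Delta S=m(2S-Q)=m(\Delta S-S)$, that is, $\Delta S=-mS$. The bottom of the spectrum of $-\Delta$ on the disc is $\frac18<m$, so this equation has no positive solution. Since $S\ge0$ is superharmonic, it vanishes identically.

If $m=1$, we get $\Delta S=0$, so $Q=3S$ is harmonic and nonnegative. Suppose that $Q\not\equiv0$, so that $Q>0$. By \eqref{Q}, $(\log Q)_{\omega\bar\omega}(0)=-4$. As $Q$ is harmonic, this means $|Q_\omega(0)|=2Q(0)$. But Harnack's inequality gives $|Q_\omega(0)|\le Q(0)$, a contradiction.

In both cases $b$ is a polynomial of degree at most two. Let $b^*$ be the polynomial that equals $\omega^2\ov{b(\omega)}$ on the unit circle. Put $\xi_k=\de_vF_k/\de_\zeta F_k$. Along an open side of $L$ with index $k$, the vector $\de_v-\xi_k\de_\zeta$ annihilates $r_k$. It therefore annihilates $|\phi_z|^2$, which gives
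\[
\xi_k\,\phi'=\de_v\phi+b^*(\phi)
\]
on that side. By boundary uniqueness this holds throughout $L$. The right side is holomorphic and independent of $k$, and $\phi'$ has no zeros.
\end{proof}

\subsection{The product structure near a leaf}

From now on $\W$ is a nondegenerate Bergman--Einstein polyhedron with all $n_j<n$. We assume that the implication $(1)\Rightarrow(4)$ of Theorem~\ref{main} holds in dimensions less than $n$. By Lemma~\ref{scal}, all good leaves then split.

\begin{prop}\label{flat}
Every good leaf $L$ of $F_j$ has a \emph{flat chart}, that is, a product chart in which the maps $F_k$ with side index $k$ do not depend on $z$.
\end{prop}

\begin{proof}
Write $L=\prod_{\nu=1}^sA_\nu$, and take a product chart $U\times\prod Y_\nu$. For a side index $k$, the image $F_k(\ov L\cap M_k)$ has interior in $\de D_k$, so it contains a good value. Thus $j$ is a side index of a good leaf of $F_k$. That leaf splits, so $D_j$ is biholomorphic to a ball if $n_j\ge2$.

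Suppose that a factor, say $A_1$, is a polygon, with coordinate $\zeta$ on $Y_1$. We claim that the meromorphic forms $dF_k/\de_\zeta F_k$, where $k$ runs over the indices of $A_1$, coincide and are holomorphic near $\ov L$.

For $\nu\ge2$ choose $x_\nu\in\de A_\nu$ lying on exactly one face, with index $j_\nu$. Put $j_1=j$ and $I=\{j_1,\dots,j_s\}$. Then $L^0=A_1\times\{(x_2,\dots,x_s)\}$ is a regular leaf of $F_I$. The maps $z_\nu=F_{j_\nu}$ and $\zeta$ form a product chart around it, in which we work first. Let $\Sigma$ be a small piece of $\prod\de D_{j_\nu}$ around the base point.

Fix $\nu$, and freeze the $z_\lambda\in\de D_{j_\lambda}$ with $\lambda\ne\nu$. For almost all frozen values, the resulting slice lies in a regular leaf of $F_{I\setminus\{j_\nu\}}$; if $s=1$, we take $\W$ itself. By Lemma~\ref{scal} this is a Bergman--Einstein polyhedron of dimension $n_{j_\nu}+1$, and it satisfies ($*$). So Theorem~\ref{coll} applies for almost all $z\in\Sigma$. For every admissible vector $v$ in the $z_\nu$ direction, $\de_vF_k/\de_\zeta F_k$ is independent of $k$ and holomorphic on $L^0_z$.

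A holomorphic one-form in $z$ that annihilates all these vectors, for all $\nu$, is zero. It suffices to check this on one factor. For $n_{j_\nu}=1$ it is the identity theorem. For $n_{j_\nu}\ge2$, a nonzero holomorphic vector field in the kernel of a nonvanishing such form would be tangent to $\de D_{j_\nu}$, and its integral curves would be discs in that hypersurface.

We apply this remark twice. First, applied for each fixed $\zeta$ to $\de_\zeta F_l\,d_zF_k-\de_\zeta F_k\,d_zF_l$, it shows that $\gamma=d_zF_k/\de_\zeta F_k$ does not depend on $k$. In particular $\gamma$ is holomorphic near $\de A_1$, since at each point of $\de A_1$ some $\de_\zeta F_k$ is nonzero. Second, it shows that the moments $\int_{\de A_1}\zeta^i\gamma\,d\zeta$, $i\ge0$, vanish for all nearby $z$. Hence $\gamma$ has no poles near $\ov{L^0}$.

Return to the chart $U\times\prod Y_\nu$. The $dF_k$ are proportional near $\ov{L^0}$, hence everywhere. The common form $dF_k/\de_\zeta F_k$ is holomorphic near $\ov{L^0}$, because the vector fields $\de_\zeta$ of the two charts agree along $L^0$. It is also holomorphic near $\de A_1\times\prod_{\nu\ge2}\ov A_\nu$. Hartogs' lemma proves the claim.

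Take this form for each polygon factor, and $dF_k$ for each of the other factors. Along $\ov L$ they restrict to a coframe of the fiber. Their common kernel is thus a holomorphic distribution complementary to the fibers of $F_j$. It is integrable, since generically it is the common kernel of the side maps. Following its leaves gives the flat chart.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are clear. If $\W$ is homogeneous, then $J_\W$ is constant, which gives (1).

We prove $(1)\Rightarrow(4)$ by induction on $n$. By Proposition~\ref{base} we may assume that all $n_j<n$. Fix a good leaf $L$ of some $F_j$ and a flat chart $G_0:U\times Y\to X$, with $U^-=U\cap D_j$ connected. Write $L=A_1\times A'$, where $A_1$ is elementary and $A'$ is the product of the other factors. We shall continue $G_0$ in the first variable.

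\smallskip
\emph{Step 1: continuation along the boundary.} Let $\Gamma$ be the set of $\zeta\in\de A_1$ that lie on exactly one face, say with index $k$, and for which $F_k(\zeta)$ is a good value. It is open and has full measure in $\de A_1$. For $\zeta\in\Gamma$, the set $G_0(U^-\times\{\zeta\}\times A')$ is open in a good leaf $L^\zeta$ of $F_k$. The side indices of $L^\zeta$ include $j$ and the indices of $A'$.

The leaf $L^\zeta$ splits. Let $B_\zeta$ be the factor on which $F_j$ depends. The sets $G_0(\{z\}\times\{\zeta\}\times A')$ are components of fibers of $F_j$ in $L^\zeta$, so the product of the remaining factors is identified with $A'$. The identification preserves the defining maps of $A'$, so it does not depend on $z$. Thus $L^\zeta=B_\zeta\times A'$ with $U^-\subset B_\zeta$. The flat chart of $L^\zeta$ now continues $G_0$ to a locally biholomorphic map
\[
G_\zeta:B_\zeta\times V_\zeta\times A'\to X ,
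\]
where $V_\zeta$ is a neighborhood of $\zeta$.

\smallskip
\emph{Step 2: a common cover of the $B_\zeta$.} If $n_j\ge2$, then $F_j$ identifies every $B_\zeta$ with $D_j$. We put $\tilde B=D_j$, $O=U^-$ and $\pi_\zeta=\mathrm{id}$.

Let $n_j=1$, and let $I$ be the set of $l$ with $n_l=1$ and $dF_l\wedge dF_j\equiv0$. By flatness, $I$ contains all the indices of $B_\zeta$. So $F_I$ induces a proper map $B_\zeta\to\prod_{l\in I}D_l$. Its image is an irreducible curve $Z$, which does not depend on $\zeta$ because it contains the image of $U^-$. Remove from $Z$ its singular points, and the points whose $j$-th coordinate is one of the finitely many values taken by $F_j$ on $\ov\W\cap\{dF_j=0\}$. By flatness again, every $B_\zeta$ is unramified over the remaining curve $Z^\circ$.

Let $\tilde B$ be the universal cover of $Z^\circ$. Choose a small disc $O\subset U^-$ that embeds in $Z^\circ$, and lift it to $\tilde B$. For each $\zeta$ we obtain a covering map $\pi_\zeta$ from $\tilde B$ onto the complement of a discrete set in $B_\zeta$, equal to the identity on $O$.

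\smallskip
\emph{Step 3: continuation to the interior.} On $\tilde B\times\Gamma\times A'$ put
\[
\tilde G(y,\zeta,x)=G_\zeta(\pi_\zeta(y),\zeta,x)\in\ov\W\subset\C^M .
\]
This map is bounded, holomorphic in $(y,x)$, and equal to $G_0$ for $y\in O$. By the identity theorem, $\tilde G(y,\zeta',x)=G_\zeta(\pi_\zeta(y),\zeta',x)$ for $\zeta'\in\Gamma$ near $\zeta$, so $\tilde G$ is continuous. It thus defines a holomorphic map $\tilde B\times A'\to L^2(\de A_1)^M$. Here we use the boundary measure transported from the ball, which has the same null sets as surface measure.

On $O\times A'$ this map takes values in the Hardy space, a closed subspace. Hence it does so everywhere. Poisson integration extends $\tilde G$ to a bounded holomorphic map on $\tilde B\times L$, equal to $G_0$ on $O\times L$. Its values lie in $X$ by the identity theorem. They lie in $\W$ by the maximum principle for the plurisubharmonic functions $r_l\circ\tilde G$.

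Fix $\zeta_0\in\Gamma$ and put $B=B_{\zeta_0}$. For $\zeta\in A_1$ near $\zeta_0$ we have $\tilde G(y,\zeta,x)=G_{\zeta_0}(\pi_{\zeta_0}(y),\zeta,x)$. By the identity theorem on $L$, the map $\tilde G(y,\cdot)$ depends only on $\pi_{\zeta_0}(y)$. So $\tilde G$ descends, and by Riemann's extension theorem and the maximum principle it yields a holomorphic map
\[
G:B\times L\to\W .
\]

\smallskip
\emph{Step 4: $G$ is biholomorphic.} Every defining map $\Phi_l$ of $B\times L$ satisfies $F_l\circ G=\Phi_l$, since this holds on an open set. Hence $G$ is proper. The critical set of $G$ is a hypersurface contained in the critical set of $(\Phi_l)_l$. So it is a union of slices on which one polygon coordinate is constant. Each such slice meets $U^-\times L$ or $B\times V_{\zeta_0}\times A'$, where $G$ is locally biholomorphic. Thus $G$ is a finite unramified covering. Its degree divides the Euler characteristic of $B\times L$, which is one. By Lemma~\ref{ext}, $\W$ splits.
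\end{proof}

\begin{thebibliography}{BBC83}

\bibitem[BBC83]{BBC83} E.~Bedford, S.~Bell, and D.~Catlin, ``Boundary behavior of proper holomorphic mappings'', \emph{Michigan Math. J.}, vol.~30, pp.~107--111, 1983.

\bibitem[Ber09]{Ber09} B.~Berndtsson, ``Curvature of vector bundles associated to holomorphic fibrations'', \emph{Ann. of Math. (2)}, vol.~169, pp.~531--560, 2009.

\bibitem[BC00]{BC00} B.~Berndtsson and Ph.~Charpentier, ``A Sobolev mapping property of the Bergman kernel'', \emph{Math. Z.}, vol.~235, pp.~1--10, 2000.

\bibitem[Cal53]{Cal53} E.~Calabi, ``Isometric imbedding of complex manifolds'', \emph{Ann. of Math. (2)}, vol.~58, pp.~1--23, 1953.

\bibitem[Dem82]{Dem82} J.-P.~Demailly, ``Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete'', \emph{Ann. Sci. \'Ecole Norm. Sup.}, vol.~15, pp.~457--511, 1982.

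\bibitem[DF83]{DF83} H.~Donnelly and C.~Fefferman, ``$L^2$-cohomology and index theorem for the Bergman metric'', \emph{Ann. of Math. (2)}, vol.~118, pp.~593--618, 1983.

\bibitem[EXX24]{EXX24} P.~Ebenfelt, M.~Xiao, and H.~Xu, ``K\"ahler--Einstein metrics and obstruction flatness II: Unit sphere bundles'', \emph{J. Funct. Anal.}, vol.~286, Paper No.~110366, 2024.

\bibitem[Fed69]{Fed69} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[Fef74]{Fef74} C.~Fefferman, ``The Bergman kernel and biholomorphic mappings of pseudoconvex domains'', \emph{Invent. Math.}, vol.~26, pp.~1--65, 1974.

\bibitem[FW97]{FW97} S.~Fu and B.~Wong, ``On strictly pseudoconvex domains with K\"ahler--Einstein Bergman metrics'', \emph{Math. Res. Lett.}, vol.~4, pp.~697--703, 1997.

\bibitem[Gin64]{Gin64} S.~G.~Gindikin, ``Analysis in homogeneous domains'', \emph{Russian Math. Surveys}, vol.~19, no.~4, pp.~1--89, 1964.

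\bibitem[Gri85]{Gri85} P.~Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, 1985.

\bibitem[HL84]{HL84} G.~M.~Henkin and J.~Leiterer, \emph{Theory of functions on complex manifolds}, Birkh\"auser, 1984.

\bibitem[HHL26]{HHL26} C.-Y.~Hsiao, X.~Huang, and X.~Li, ``Localization of Bergman kernels and the Cheng--Yau conjecture on real analytic pseudoconvex domains'', arXiv:2604.05542, 2026.

\bibitem[HJL25]{HJL25} X.~Huang, S.~James, and X.~Li, ``On the Bergman metric of a pseudoconvex domain with a strongly pseudoconvex polyhedral boundary point'', arXiv:2512.08275, 2025.

\bibitem[HL23]{HL23} X.~Huang and X.~Li, ``Bergman--Einstein metric on a Stein space with a strongly pseudoconvex boundary'', \emph{Comm. Anal. Geom.}, vol.~31, 2023; numbering as in arXiv:2008.03645.

\bibitem[HX21]{HX21} X.~Huang and M.~Xiao, ``Bergman--Einstein metrics, a generalization of Kerner's theorem and Stein spaces with spherical boundaries'', \emph{J. Reine Angew. Math.}, vol.~770, pp.~183--203, 2021.

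\bibitem[Kad64]{Kad64} J.~Kadlec, ``The regularity of the solution of the Poisson problem in a domain whose boundary is similar to that of a convex domain'', \emph{Czechoslovak Math. J.}, vol.~14, pp.~386--393, 1964.

\bibitem[KY96]{KY96} K.-T.~Kim and J.~Yu, ``Boundary behavior of the Bergman curvature in strictly pseudoconvex polyhedral domains'', \emph{Pacific J. Math.}, vol.~176, pp.~141--163, 1996.

\bibitem[LMZ25]{LMZ25} A.~Loi, R.~Mossa, and F.~Zuddas, ``On the Bergman metric of Cartan--Hartogs domains'', arXiv:2510.06405, 2025.

\bibitem[MY04]{MY04} F.~Maitani and H.~Yamaguchi, ``Variation of Bergman metrics on Riemann surfaces'', \emph{Math. Ann.}, vol.~330, pp.~477--489, 2004.

\bibitem[Mos26]{Mos26} R.~Mossa, ``Bergman--Einstein rigidity for Hartogs domains over bounded homogeneous domains'', arXiv:2604.15880, 2026.

\bibitem[NS06]{NS06} S.~Yu.~Nemirovski and R.~G.~Shafikov, ``Conjectures of Cheng and Ramadanov'', \emph{Uspekhi Mat. Nauk}, vol.~61, no.~4, pp.~193--194, 2006.

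\bibitem[Pin82]{Pin82} S.~I.~Pinchuk, ``Homogeneous domains with piecewise smooth boundaries'', \emph{Mat. Zametki}, vol.~32, pp.~729--735, 1982.

\bibitem[RS60]{RS60} R.~Remmert and K.~Stein, ``Eigentliche holomorphe Abbildungen'', \emph{Math. Z.}, vol.~73, pp.~159--189, 1960.

\bibitem[SX23]{SX23} N.~Savale and M.~Xiao, ``K\"ahler--Einstein Bergman metrics on pseudoconvex domains of dimension two'', arXiv:2309.10595, 2023.

\bibitem[Sch12]{Sch12} G.~Schumacher, ``Positivity of relative canonical bundles and applications'', \emph{Invent. Math.}, vol.~190, pp.~1--56, 2012.

\bibitem[SH80]{SH80} A.~G.~Sergeev and G.~M.~Henkin, ``Uniform estimates for solutions of the $\bar\partial$-equation in pseudoconvex polyhedra'', \emph{Mat. Sb.}, vol.~112, pp.~522--567, 1980.

\bibitem[Siu76]{Siu76} Y.-T.~Siu, ``Every Stein subvariety admits a Stein neighborhood'', \emph{Invent. Math.}, vol.~38, pp.~89--100, 1976.

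\bibitem[Yau82]{Yau82} S.-T.~Yau, ``Problem section'', in \emph{Seminar on Differential Geometry}, Ann. of Math. Stud., No.~102, Princeton Univ. Press, 1982, pp.~669--706.

\bibitem[Yua26]{Yua26} Y.~Yuan, ``Yau's conjecture on smooth Reinhardt domains'', arXiv:2608.23089, 2026.

\end{thebibliography}
\end{document}
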